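# A short proof of large-scale regularity for Darcy's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved large-scale Lipschitz and $C^{1,\beta}$ estimates for the Stokes equations in a periodically perforated domain by a compactness method. We give a direct proof that uses no homogenization theorem. A lattice difference of a force-free solution is again a solution, and its pressure is controlled locally by the original velocity. Consequently each lattice difference gains a factor $1/R$ on a cube of size $R$, as a derivative of a harmonic function does. Both estimates then follow by telescoping. The proof also reaches the endpoint $\beta=\alpha$ for forces in $C^\alpha$.

## 1. Introduction

Let $d\ge2$, $Y=(0,1)^d$ and $Q_r=(-r,r)^d$. A *lattice cube* is a set $z+(0,n)^d$ with $z\in\mathbb Z^d$ and $n$ a positive integer. The fluid occupies an open $\mathbb Z^d$-periodic set $\omega$, and we assume:

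**(G)** $Y\setminus\omega$ has positive measure, and $B\cap\omega$ is a nonempty connected Lipschitz domain for every lattice cube $B$.

This includes the setting of [7]. There $\omega=\mathbb R^d\setminus\bigcup_z(\overline{Y_s}+z)$, where the obstacle $Y_s$ is a Lipschitz open set compactly contained in $Y$ and $\overline Y\setminus\overline{Y_s}$ is connected.

Let $(W_j,\pi_j)\in H^1_{\rm loc}\times L^2_{\rm loc}$ be the usual periodic solution of the cell problem
$$-\Delta W_j+\nabla\pi_j=e_j,\quad \operatorname{div}W_j=0\quad\text{in }\omega,\qquad W_j=0\quad\text{on }\partial\omega .$$
For $E\in\mathbb R^d$ write $WE=\sum_jE_jW_j$ and $\pi\cdot E=\sum_jE_j\pi_j$. Velocities and pressures are extended by zero to the solid. Put
$$\|g\|_r=\Big(\frac1{|Q_r|}\int_{Q_r}|g|^2\Big)^{1/2}.$$

**Theorem.** *Let $\mu>0$, $0<\alpha<1$ and $0<\varepsilon\le r<R/2$. Let $f\in C^\alpha(Q_R;\mathbb R^d)$ have Hölder seminorm $[f]_\alpha$. Suppose $(u_\varepsilon,p_\varepsilon)\in H^1(Q_R\cap\varepsilon\omega;\mathbb R^d)\times L^2(Q_R\cap\varepsilon\omega)$ is a weak solution of*
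$$-\varepsilon^2\mu\Delta u_\varepsilon+\nabla p_\varepsilon=f,\quad \operatorname{div}u_\varepsilon=0\quad\text{in }Q_R\cap\varepsilon\omega,\qquad u_\varepsilon=0\quad\text{on }Q_R\cap\partial(\varepsilon\omega).$$
*Set $M=\|u_\varepsilon\|_R+R^\alpha[f]_\alpha$. Then*
$$\varepsilon\|\nabla u_\varepsilon\|_r+\|u_\varepsilon\|_r\le CM, \tag{1}$$
*and there is $E\in\mathbb R^d$ such that*
$$\big\|\varepsilon\nabla u_\varepsilon-\mu^{-1}(\nabla W)(\cdot/\varepsilon)E\big\|_r+\big\|u_\varepsilon-\mu^{-1}W(\cdot/\varepsilon)E\big\|_r\le C\Big(\frac rR\Big)^{\alpha}M. \tag{2}$$
*The constant $C$ depends only on $d,\mu,\alpha$ and $\omega$.*

### Previous results

Estimate (1), and estimate (2) with $(r/R)^\beta$ for any $\beta<\alpha$, are the main results of Shen [7, Theorems 1.1 and 1.2]. From them he deduces pressure estimates, a Liouville theorem, and the uniform $W^{k,q}$ estimates announced by Masmoudi [5].

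His proof, the only one I know of, follows the compactness method of Avellaneda and Lin [2]. Its main step is a strong convergence theorem for the velocity. That step uses nontangential maximal function estimates for the Stokes system in Lipschitz domains, the self-improvement of reverse Hölder inequalities, a boundary layer estimate, Tartar's extension of the pressure, and two-scale convergence.

Lattice differences are a known tool for periodic elliptic equations; see Moser and Struwe [6] and Armstrong, Kuusi and Smart [1]. Shen and Wallace [8] combined them with Caccioppoli's inequality and a discrete Sobolev inequality to treat Laplace's equation in perforated domains. I borrow this scheme, as well as the device of absorbing a term at a fixed large scale. Wallace's thesis [9] gives $W^{1,q}$ estimates for the Stokes system with small holes; I have seen only its abstract.

Estimating the pressure on neighbouring cells is also a familiar idea; see [4] for a recent use in proving convergence rates. The dyadic sum in Section 5 is a standard argument of Schauder theory, in the spirit of [10].

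### What is new

The argument for Laplace's equation rests on $\|\nabla u\|_n\le Cn^{-1}\|u\|_{2n}$. This inequality is false for the Stokes system in $\omega$, as the periodic solutions $WE$ show. Two observations replace it.

1. The factor $1/n$ is recovered for lattice *differences* of $u$, because a difference removes the large, slowly varying part of the pressure (Lemma 1).
2. The vector $E$ can be read off from the mean pressure differences. With this choice, the same energy inequality shows that $u-WE$ is small (Proposition 4).

None of the tools listed above from [7] is needed. There is no passage to a limit, and the Darcy equation never appears. Beyond basic facts on Sobolev spaces, we use only the Lax–Milgram theorem and the classical solvability of $\operatorname{div}\psi=g$ on a fixed Lipschitz domain. As by-products we obtain the exponent $\alpha$ in (2), and we do not need the obstacles to stay away from the cell faces.

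## 2. Notation and standard facts

The change of unknowns $u(x)=\mu u_\varepsilon(\varepsilon x)$, $p(x)=\varepsilon^{-1}p_\varepsilon(\varepsilon x)$, with force $f(\varepsilon x)$, reduces the Theorem to the case $\varepsilon=\mu=1$. We assume this from now on. Constants $C$ depend only on $d$ and $\omega$, and in Section 5 also on $\alpha$.

A *solution in a cube $U$ with force $f$* is a pair $(u,p)\in H^1(U;\mathbb R^d)\times L^2(U)$ that vanishes a.e. outside $\omega$ and satisfies $\operatorname{div}u=0$ and
$$\int\nabla u:\nabla\psi-\int p\operatorname{div}\psi=\int f\cdot\psi\qquad\text{for all }\psi\in H^1_0(U\cap\omega;\mathbb R^d). \tag{3}$$
We call it *force-free* if $f=0$ in $U$. For example, $WE$ is force-free, with pressure $(\pi-x)\cdot E$ in $\omega$. Write
$$N_r(u)=\big(\|u\|_r^2+\|\nabla u\|_r^2\big)^{1/2},\qquad D_jg(x)=g(x+e_j)-g(x).$$
By periodicity, if $(u,p)$ is force-free in $Q_{r+1}$, then $(D_ju,D_jp)$ is force-free in $Q_r$.

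For a positive integer $n$ let $I_n=\{-n,\dots,n-1\}$. The cells $Y+z$ with $z\in I_n^d$ tile $Q_n$. Thus $N_n(u)$ is the quadratic mean of the numbers $\|u\|_{H^1(Y+z)}$, $z\in I_n^d$.

We use two classical facts.

**(P) Poincaré's inequality.** If $B$ is a lattice cube and $v\in H^1(B)$ vanishes outside $\omega$, then $\|v\|_{L^2(B)}\le C\|\nabla v\|_{L^2(B)}$. The constant is independent of $B$, since the inequality holds on each cell.

**(B) Bogovskii's theorem** (see [3]). Let $\Omega$ be a bounded connected Lipschitz domain and $k\in\{0,1\}$. For every $g\in H^k_0(\Omega)$ with mean zero there is $\psi\in H_0^{k+1}(\Omega;\mathbb R^d)$ with $\operatorname{div}\psi=g$ and $\|\psi\|_{H^{k+1}}\le C_\Omega\|g\|_{H^k}$. Here $H^0_0=L^2$.

Two standard consequences follow. First, let $(u,p)$ be force-free in a lattice cube $B$ of side $\ell$, and let $\bar p$ be the mean of $p$ over $B\cap\omega$. Taking $\operatorname{div}\psi=p-\bar p$ in (3) gives
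$$\|p-\bar p\|_{L^2(B\cap\omega)}\le C_\ell\|\nabla u\|_{L^2(B)}. \tag{4}$$
We use (4) for only three fixed values of $\ell$, so the growth of $C_\ell$ is irrelevant.

Second, for every lattice cube $B$ and every $g\in L^2(B;\mathbb R^d)$ there is a solution $w$ in $B$ with force $g$ and
$$\|w\|_{H^1(B)}\le C\|g\|_{L^2(B)}, \tag{5}$$
with $C$ independent of $B$. Indeed, (P) and the Lax–Milgram theorem on the divergence-free fields in $H_0^1(B\cap\omega;\mathbb R^d)$ give $w$ and (5). The pressure exists because, by (B), the divergence maps $H_0^1(B\cap\omega;\mathbb R^d)$ onto the mean-zero functions in $L^2$.

## 3. Energy estimates

Let $(u,p)$ be a solution in a lattice cube $B$ and let $\eta\in C_c^\infty(B)$. Then $\eta^2u\in H^1_0(B\cap\omega;\mathbb R^d)$. Using (P), and then (3) with $\psi=\eta^2u$, we get
$$C^{-1}\|\eta u\|_{H^1}^2\le\int|\nabla(\eta u)|^2=\int|u|^2|\nabla\eta|^2+2\int p\,\eta u\cdot\nabla\eta+\int\eta^2f\cdot u. \tag{6}$$

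**Lemma 1.** *Let $n$ be a positive integer. If $(u,p)$ is force-free in $Q_{2n}$, then*
$$N_n(u)\le\frac Cn\big(\|u\|_{2n}+\|p\|_{2n}\big). \tag{7}$$
*If $(u,p)$ is force-free in $Q_{3n}$, then for each $j$*
$$N_n(D_ju)\le\frac CnN_{3n}(u). \tag{8}$$

*Proof.* In (6) take $\eta\in C_c^\infty(Q_{2n})$ with $\eta=1$ on $Q_n$ and $|\nabla\eta|\le C/n$. This gives
$$\|\eta u\|_{H^1}^2\le Cn^{-2}\|u\|_{L^2(Q_{2n})}^2+Cn^{-1}\|p\|_{L^2(Q_{2n})}\|\eta u\|_{L^2},$$
and (7) follows from Young's inequality.

For $z\in I_{2n}^d$, the cube $B_z=z+(0,2)^d\subset Q_{3n}$ contains both $Y+z$ and $Y+z+e_j$. Subtracting a constant from $p$ in $\omega$ does not change $D_jp$. Hence (4) gives
$$\|D_jp\|_{L^2(Y+z)}\le C\|\nabla u\|_{L^2(B_z)}.$$
Squaring and summing over $z$ yields $\|D_jp\|_{2n}\le C\|\nabla u\|_{3n}$. Also $\|D_ju\|_{2n}\le C\|u\|_{3n}$ by the triangle inequality. Now apply (7) to $(D_ju,D_jp)$. ∎

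The next lemma is the usual Caccioppoli inequality on the scale of one cell. It is needed only to remove $\nabla u$ from the right sides of (1) and (2).

**Lemma 2.** *If $(u,p)$ is a solution in $Q_R$ with force $f$, and $R\ge2$, then*
$$N_{R/2}(u)\le C(\|u\|_R+\|f\|_R).$$

*Proof.* Fix $\eta\in C_c^\infty(Q_1)$ with $\eta=1$ on $Q_{1/2}$, and put $A=\|u\|_{L^2(Q_1)}+\|f\|_{L^2(Q_1)}$. The function $g=2\eta u\cdot\nabla\eta=\operatorname{div}(\eta^2u)$ lies in $H_0^1(Q_1\cap\omega)$ and has mean zero. By (B), $g=\operatorname{div}\psi$ with $\psi\in H_0^2(Q_1\cap\omega;\mathbb R^d)$ and $\|\psi\|_{H^2}\le C\|\eta u\|_{H^1}$. By (3) and an integration by parts, the pressure term in (6) is
$$\int pg=-\int u\cdot\Delta\psi-\int f\cdot\psi\le CA\|\eta u\|_{H^1}.$$
So (6) gives $\|\eta u\|_{H^1}^2\le CA^2+CA\|\eta u\|_{H^1}$, and therefore $\|u\|_{H^1(Q_{1/2})}\le CA$.

Let $n=\lfloor R\rfloor\geq 2$. Translate this estimate by each $z\in\mathbb Z^d$ with $|z|_\infty\le n-1$, square, and sum. The cubes $z+Q_1$ lie in $Q_R$ and have bounded overlap. The cubes $z+Q_{1/2}$ tile $Q_{n-1/2}$, which contains $Q_{R/2}$. ∎

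## 4. Force-free solutions

Set $\Lambda=3^{d+1}$.

**Lemma 3.** *If $(u,p)$ is force-free in $Q_{\Lambda n}$, with $n$ a positive integer, then for all $z\in I_n^d$ and all $j$,*
$$\|u\|_{H^1(Y+z)}+n\|D_ju\|_{H^1(Y+z)}\le CN_{\Lambda n}(u).$$

*Proof.* Let $G$ map $\{-n,\dots,n\}$ into a normed space. For $s,s'\in I_n$, telescoping gives $\|G(s)\|\le\|G(s')\|+\sum_{t\in I_n}\|G(t+1)-G(t)\|$. Averaging over $s'$, we get
$$\|G(s)\|\le\frac1{2n}\sum_{t\in I_n}\Big(\|G(t)\|+2n\|G(t+1)-G(t)\|\Big).$$
Apply this in each of the $d$ variables in turn to the map $z\mapsto u(\cdot+z)\in H^1(Y)$, and then use the Cauchy–Schwarz inequality. With $D^S=\prod_{i\in S}D_i$, the result is
$$\|u\|_{H^1(Y+z)}\le\sum_{S\subset\{1,\dots,d\}}(2n)^{|S|}N_n(D^Su).$$
Using (8) $|S|$ times gives $N_n(D^Su)\le Cn^{-|S|}N_{3^{|S|}n}(u)$. Hence
$$\|u\|_{H^1(Y+z)}\le CN_{3^dn}(u)$$
for every force-free solution in $Q_{3^dn}$. This bounds the first term. For the second, apply the same inequality to $D_ju$ and use (8) once more. ∎

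**Proposition 4.** *Let $(u,p)$ be force-free in $Q_\rho$ and let $1\le r\le\rho$. Then there is $E\in\mathbb R^d$ such that*
$$N_r(u)\le CN_\rho(u),\qquad N_r(u-WE)\le C\frac r\rho N_\rho(u).$$

*Proof.* Let $L$ be a positive integer, to be fixed below in terms of $d$ and $\omega$. Until then, constants that depend on $L$ are written $C_L$. Put $n=\lfloor\rho/\Lambda\rfloor$.

If $n<2Lr$, then $\rho\le3\Lambda Lr$. Both claims then hold with $E=0$, because $N_r(u)\le(\rho/r)^{d/2}N_\rho(u)$.

So assume $n\ge2Lr$, and put $\delta=N_\rho(u)/\rho$. Since $\Lambda n\le\rho\le2\Lambda n$, Lemma 3 gives
$$\|u\|_{H^1(Y+z)}\le CN_\rho(u),\qquad\|D_ju\|_{H^1(Y+z)}\le C\delta\qquad(z\in I_n^d). \tag{9}$$
The first claim follows by summing over the cells of $Q_{\lceil r\rceil}$.

*Choice of $E$.* Let $-E_j$ be the mean of $D_jp$ over $Q_{2L}\cap\omega$. Consider the force-free solution given in $\omega$ by
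$$v=u-WE,\qquad q=p-(\pi-x)\cdot E-c,$$
where $c$ is chosen so that $q$ has mean zero on $Y\cap\omega$. By periodicity, $D_jv=D_ju$ and $D_jq=D_jp+E_j$ in $\omega$. Put $a=\|v\|_{H^1(Y)}$. Apply (4) to $(v,q)$ on $Y$, and to $(D_ju,D_jp)$ on $Q_{2L}$. With (9), this gives
$$\|q\|_{L^2(Y)}\le Ca,\qquad\|D_jq\|_{L^2(Q_{2L})}\le C_L\delta. \tag{10}$$

*The pair $(v,q)$ is nearly periodic.* Let $m\le n$ be a positive integer. Any $z\in I_m^d$ is joined to $0$ by at most $dm$ unit steps inside $I_m^d$. So (9) gives $\|v(\cdot+z)-v\|_{H^1(Y)}\le Cm\delta$, and hence
$$|N_m(v)-a|\le Cm\delta. \tag{11}$$
In the same way, (10) gives
$$\|q\|_{2L}\le Ca+C_L\delta. \tag{12}$$

*Absorption.* Apply (7) to $(v,q)$ at scale $L$. With (11) and (12), we obtain
$$a\le N_L(v)+CL\delta\le\frac CL\big(\|v\|_{2L}+\|q\|_{2L}\big)+CL\delta\le\frac{C_0}La+C_L\delta,$$
where $C_0$ depends only on $d$ and $\omega$. Fix $L\ge2C_0$. Then $a\le C\delta$. Finally, (11) with $m=\lceil r\rceil\le2r$ gives $N_r(v)\le2^{d/2}N_m(v)\le Cr\delta$, which is the second claim. ∎

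## 5. Proof of the Theorem

Recall that $\varepsilon=\mu=1$, so $1\le r<R/2$. Subtracting $f(0)\cdot x$ from the pressure in $\omega$, we may assume $f(0)=0$. Then $\|f\|_t\le C(t/R)^\alpha M$ for $0<t\le R$, and Lemma 2 gives
$$N_{R/2}(u)\le CM. \tag{13}$$

Let $r_k=2^kr$, and choose $m\ge0$ with $R/4<r_m\le R/2$. For $0\le k\le m$, let $w_k$ be the solution (5) in $Q_{\lceil R\rceil}$ with force $f\mathbf 1_{Q_{r_k}}$. Thus
$$\|w_k\|_{H^1(Q_{\lceil R\rceil})}\le Cr_k^{d/2}(r_k/R)^\alpha M. \tag{14}$$
Decompose
$$u=w_0+\sum_{k=0}^mh_k,\qquad h_k=w_{k+1}-w_k\quad(k<m),\qquad h_m=u-w_m.$$
Each $h_k$, with the corresponding pressure, is force-free in $Q_{r_k}$. By (13) and (14),
$$N_r(w_0)\le C(r/R)^\alpha M,\qquad N_{r_k}(h_k)\le C(r_k/R)^\alpha M\quad(0\le k\le m).$$

Apply Proposition 4 to each $h_k$ with $\rho=r_k$. Its first estimate gives
$$N_r(u)\le CM\sum_{k=0}^m(r_k/R)^\alpha\le CM,$$
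because $\alpha>0$. This is (1).

Its second estimate provides vectors $E^{(k)}$ with $N_r(h_k-WE^{(k)})\le C2^{-k}(r_k/R)^\alpha M$. For $E=\sum_kE^{(k)}$ we get
$$N_r(u-WE)\le CM\Big(\frac rR\Big)^\alpha\Big(1+\sum_{k=0}^m2^{-k(1-\alpha)}\Big)\le C\Big(\frac rR\Big)^\alpha M,$$
because $\alpha<1$. This is (2). ∎
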